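\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,booktabs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\setenumerate{label=\textup{(\alph*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
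\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}

\title{Counting divisorial contractions in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First, we show that the divisorial contractions of bounded discrepancy to a terminal point of any dimension form a constructible set, in which the local analytic equivalence classes are the orbits of an algebraic group. Next, for an isolated singularity and large discrepancy, we prove that the dimension of an orbit is bounded above and below by constant multiples of the change in anticanonical degree. It follows that an isolated terminal singularity is the centre of either finitely many or uncountably many divisorial contractions. Finally, we construct a non-isolated terminal singularity whose divisorial contractions form a countably infinite set, and we determine all the counts that can occur.

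\medskip\noindent
2020 \textit{Mathematics Subject Classification}. 14E30 (Primary); 14B05, 14E05.
\end{abstract}

\tableofcontents

\section{Introduction}

The minimal model program simplifies a variety by flips and divisorial contractions, and a Sarkisov link from a Fano variety of Picard rank one begins by undoing a divisorial contraction. One would therefore like to know all the divisorial contractions to a given variety with a given centre.

In dimension three, when the centre is a point, there are explicit lists due to Kawamata, Corti, Hayakawa, Kawakita and Yamamoto, see \cite{Kaw96,Cor00,Hay99,Kaw01,Kaw03,Kaw05,Yam18}. They rest on the classification of terminal 3-fold singularities. From dimension four on, neither the singularities nor the contractions are classified, but one can still ask how many contractions there are.

\begin{problem}[{\cite[Problem~1.4]{Pae24}}]\label{pro:count}
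Is the set of divisorial contractions with centre a given point $P\in X$ finite, countably infinite or uncountable? What is the answer up to local analytic equivalence?
\end{problem}

Paemurru \cite[Theorem~6.5]{Pae24} deduced the answer for smooth points and $cA_k$-points of 3-folds from the lists. In arbitrary dimension, it is known that only finitely many contractions have discrepancy at most~$1$, see \cite[Proposition~6.4]{Pae24}. We prove the following in Section~\ref{sec:count}.

\begin{theorem}\label{thm:main}
An isolated terminal singularity of any dimension is the centre of either finitely many or continuum many divisorial contractions. For arbitrary terminal points, the possible answers to Problem~\ref{pro:count} are exactly the five rows of Table~\ref{tab:counts}.
\end{theorem}

\begin{table}[h!]
\centering
\caption{The possible numbers of divisorial contractions with centre a point\label{tab:counts}}
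\medskip
\begin{tabular}{lll}
\toprule
contractions & equivalence classes & example\\
\midrule
finite & finite & 3-fold ordinary double point\\
continuum & finite & 3-fold $A_3$-point\\
continuum & countably infinite & smooth 3-fold point\\
continuum & continuum & 4-fold $cA_2$-point, Example~\ref{exa:fourfold}\\
countably infinite & countably infinite & non-isolated, Theorem~\ref{thm:countable}\\
\bottomrule
\end{tabular}
\end{table}

The first three examples are from \cite{Pae24}. The last one is a product of two Brieskorn--Pham singularities, for which we find all the divisorial contractions: they are two infinite series of weighted blowups. The fourth example shows that the finiteness up to local analytic equivalence asked about for singular 3-fold points in \cite[Question~1.5]{Pae24} fails in dimension four. In fact it fails at every isolated compound Du Val point of dimension at least four, see Proposition~\ref{prop:cdv}.

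The dichotomy in Theorem~\ref{thm:main} comes from a quantitative form of \cite[Problem~1.2]{Pae24}.

\begin{problem}\label{pro:class}
How large is the family of divisorial contractions to $X$ with centre $P$ that are locally analytically equivalent to a given one?
\end{problem}

We show in Section~\ref{sec:param} that the equivalence class $[\varphi]$ of $\varphi\colon Y\to X$ is an orbit of a linear algebraic group. Its dimension is governed by a local invariant $\Delta(\varphi)>0$, which equals $(-K_X)^n-(-K_Y)^n$ when $X$ is projective of dimension~$n$.

\begin{theorem}\label{thm:dim}
Let $P\in X$ be a smooth point or an isolated terminal singularity. There are positive constants $a_0$, $c$ and $C$ such that every divisorial contraction $\varphi$ with centre $P$ and discrepancy greater than $a_0$ satisfies
\[
c\,\Delta(\varphi)\;\le\;\dim[\varphi]\;\le\; C\,\Delta(\varphi).
\]
Moreover, for every $N$, the contractions with $\dim[\varphi]\le N$ have bounded discrepancy.
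\end{theorem}

Thus a single contraction of discrepancy greater than $a_0$ forces uncountably many. This is the phenomenon found in \cite{Pae24} for 3-fold $cA_k$-points, where discrepancy greater than $1$ suffices. Our constant $a_0$ depends on the singularity and is not effective, and we do not address the optimal threshold for 3-folds \cite[Question~1.6]{Pae24}.

The proof compares the discrepancy $a$ with the order $v(\fm)$ of the maximal ideal along the exceptional divisor. If $a/v(\fm)$ is bounded, then Birkar's boundedness of Fano type fibrations applies, as in the framework of \cite[\S2]{Bir24}. If $a/v(\fm)$ is large, then we construct a \emph{weight-lowering vector field}, whose flow moves the contraction. Related boundedness questions for plt blowups are studied in \cite{HLQ23}. The invariant $\Delta$ is Li's normalised volume \cite{Li18} with the discrepancy in place of the log discrepancy.

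Our example for the last row of Table~\ref{tab:counts} has dimension in the hundreds, which leaves the following open.

\begin{question}
What is the least dimension of a terminal singularity with countably infinitely many divisorial contractions?
\end{question}

\section{Meaning of counting}

Throughout, $X$ is a complex variety of dimension $n\ge2$ with terminal singularities, and $P\in X$ is a closed point. Terminal varieties are normal and $\Q$-Gorenstein, but need not be $\Q$-factorial.

\begin{definition}
A \textbf{divisorial contraction with centre $P$} is a proper birational morphism $\varphi\colon Y\to X$ such that $Y$ is terminal, $-K_Y$ is $\varphi$-ample, and the exceptional locus is a prime divisor $E$ mapping to~$P$. Its \textbf{discrepancy} is the number $a>0$ with $K_Y=\varphi^*K_X+aE$. We write $\DD$ for the set of these contractions up to isomorphism over~$X$, and $\DD_N$ for the subset where $a\le N$.

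Two elements of $\DD$ are \textbf{locally analytically equivalent} if some biholomorphism between neighbourhoods of $P$ lifts to a biholomorphism between their preimages. The equivalence class of $\varphi$ is denoted $[\varphi]$.
\end{definition}

The set $\DD$ depends only on a Zariski neighbourhood of~$P$. The divisor $-E$ is $\Q$-Cartier and $\varphi$-ample. All discrepancies lie in $\frac1r\mathbb Z$, where $r$ is the Cartier index of $K_X$ at~$P$.

\begin{definition}
The \textbf{degree drop} of $\varphi$ is $\Delta(\varphi):=-(-aE)^n$.
\end{definition}

\begin{example}
The $(1,1,b)$-blowup $\varphi$ of $\C^3$ has discrepancy $b+1$ and $\Delta(\varphi)=(b+1)^3/b$. Its class is parametrised by the $(b-1)$-jets of smooth surfaces through the origin, so $\dim[\varphi]=b(b+1)/2-1$. Both quantities grow like~$b^2$.
\end{example}

\section{Preliminaries}

\begin{notation}
Let $\OO:=\OO_{X,P}$, let $R$ be its completion and let $\fm$ be the maximal ideal of either ring. We write $\ell$ for length and $e$ for Hilbert--Samuel multiplicity. A \textbf{constant} is a positive number that does not depend on $\varphi\in\DD$.

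A \textbf{valuation over $P$} is $u=t\ord_F$, where $t\in\Q_{>0}$ and $F$ is a prime divisor over $X$ with centre~$P$. It extends by continuity to a valuation of~$R$. Its log discrepancy $A_X(u)$ is $t$ times the log discrepancy of~$F$. We write $u\ge u'$ if $u(f)\ge u'(f)$ for all $f\in\OO$. For a non-zero rational $n$-form $\omega$, put $A_\omega(u):=t(1+\ord_F\omega)$. By the ramification formula, $A_\omega(u)$ is unchanged when $u$ is extended to a finite extension of the function field.

Given $\varphi\in\DD$, we always write $v:=\ord_E$ and $\fa_j:=\{f\mid v(f)\ge j\}$, an ideal of $\OO_X$, $\OO$ or $R$ according to the context. We have $\fm^j\subseteq\fa_j$ and
\[
\Delta(\varphi)=a^n\vol(v),\qquad\text{where }\ \vol(v):=\lim_{j\to\infty}n!\,\ell(R/\fa_j)/j^n.
\]
A positive integer $k$ is \textbf{admissible} for $\varphi$ if $kE$ is Cartier and $\fa_k\OO_Y=\OO_Y(-kE)$. Admissible integers exist, and their multiples are admissible.
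\end{notation}

\begin{lemma}\label{lem:discr}
Let $k$ be admissible for $\varphi\in\DD$. Then $Y$ is the normalised blowup of~$\fa_k$, and every valuation $u$ over $P$ satisfies
\[
0<A_Y(u)=A_X(u)-a\,u(\fa_k)/k.
\]
In particular, if $u\ge\mu v$, then $0<A_Y(u)\le A_X(u)-a\mu$.
\end{lemma}

\begin{proof}
The morphism from $Y$ to the blowup of $\fa_k$ is birational, and it is finite because $-E$ is $\varphi$-ample. The formula follows from $K_Y=\varphi^*K_X+aE$, and $A_Y(u)>0$ since $Y$ is terminal.
\end{proof}

\begin{lemma}\label{lem:log}
Let $x_1,\dots,x_n$ be a transcendence basis of a function field $K$ over~$\C$, let $\partial_1,\dots,\partial_n$ be the dual derivations of~$K$, and let $\omega:=d\log x_1\wedge\dots\wedge d\log x_n$. For every divisorial valuation $u$ of $K$ and every $f\in K^*$,
\[
A_\omega(u)\ge0\qquad\text{and}\qquad u(\partial_if)\ge u(f)-u(x_i)-A_\omega(u).
\]
\end{lemma}

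\begin{proof}
A wedge product of logarithmic differentials has at most a simple pole along any prime divisor. Applied to $\omega$, this gives the first inequality. Replacing $d\log x_i$ by $d\log f$ turns $\omega$ into $(x_i\partial_if/f)\,\omega$, which gives the second.
\end{proof}

We use the birational case of two theorems of Birkar.

\begin{theorem}[{\cite[Theorems~1.2 and~1.4]{Bir24}}]\label{thm:birkar}
Fix a normal projective variety $V$, a very ample divisor $H'$ on $V$, and a divisor $L$ such that $H'-L$ is ample. Consider all projective $\frac12$-lc pairs $(Y,B)$ with a birational morphism $\varphi\colon Y\to V$ such that $K_Y+B\sim_\Q\varphi^*L$.
\begin{enumerate}
\item The varieties $Y$ form a bounded family.
\item There is $t>0$, independent of $(Y,B)$ and $\varphi$, such that $(Y,B+tD)$ is klt whenever $D$ is an effective $\Q$-Cartier divisor and $\varphi^*H'+B-D$ is pseudo-effective.
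\end{enumerate}
\end{theorem}

\section{Weight-lowering vector fields}

\begin{definition}
Let $\Theta$ be the module of $\C$-derivations $R\to\fm$, that is, of formal vector fields vanishing at~$P$. It is a finite $R$-module, generated by derivations $\OO\to\fm$. For $\varphi\in\DD$, define the submodule
\[
\Theta_v:=\{D\in\Theta\mid v(Df)\ge v(f)\text{ for all }f\in R\}.
\]
A vector field $D\in\Theta$ is \textbf{weight-lowering} if $D\notin\Theta_v$.
\end{definition}

We will see that $\dim[\varphi]=\ell(\Theta/\Theta_v)$. To bound this length from below, we first allow vector fields with poles.

\begin{lemma}\label{lem:partial}
Let $x_1,\dots,x_n\in\OO$ be a system of parameters and let $S:=\C[[x_1,\dots,x_n]]\subseteq R$. There is a constant $\gamma$ such that for every $\varphi\in\DD$ there are an index $i$ and a non-zero $g\in S$ with
\[
v(\partial g/\partial x_i)\le v(g)-\gamma a.
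\]
\end{lemma}

\begin{proof}
The normal domain $R$ is finite over $S$, say of degree~$\rho$. Let $u_1,\dots,u_s$ be the extensions to $R$ of the order of vanishing $\ord$ on~$S$. They are valuations over~$P$, given by the exceptional divisors of the normalised blowup of $(x_1,\dots,x_n)\OO$. Define $\gamma$ by $1/\gamma:=\rho\max_jA_X(u_j)$.

Let $k$ be admissible for $\varphi$ and let $f$ be a general linear combination of generators of~$\fa_k$. By Lemma~\ref{lem:discr}, $u_j(f)=u_j(\fa_k)<kA_X(u_j)/a$ for all~$j$. Hence the norm $F\in S$ of $f$ satisfies
\[
\ord F\le\rho\max_ju_j(f)<\frac{k}{\gamma a}.
\]
On the other hand $f$ divides $F$ in $R$, so $v(F)\ge k$. Some sequence of $\ord F$ partial differentiations turns $F$ into a unit, on which $v$ vanishes. One of these differentiations lowers $v$ by at least $k/\ord F>\gamma a$.
\end{proof}

Clearing the poles is the one step that needs the singularity to be isolated.

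\begin{proposition}\label{prop:lower}
Suppose that $X$ is smooth in a punctured neighbourhood of~$P$. There are constants $N_0$ and $\beta$ such that every $\varphi\in\DD$ with $a\ge N_0\,v(\fm)$ satisfies
\[
\ell(\Theta/\Theta_v)\ge\frac{\beta^n}{n!\,e(R)}\,\Delta(\varphi)\qquad\text{and}\qquad\ell(\Theta/\Theta_v)\ge\frac{\beta a}{v(\fm)}.
\]
\end{proposition}

\begin{proof}
Embed a neighbourhood of $P$ in an affine space with origin $P$, and choose general linear coordinates $z_1,\dots,z_m$. Any $n$ of them form a system of parameters of~$\OO$. For an $n$-element subset $\sigma\subseteq\{1,\dots,m\}$, let $\partial_i^\sigma$, where $i\in\sigma$, be the derivations of $\C(X)$ dual to $(z_i)_{i\in\sigma}$. Define the ideal
\[
J_\sigma:=\{h\in\OO\mid h\,\partial_i^\sigma(\OO)\subseteq\fm\text{ for all }i\in\sigma\}.
\]
Let $\mathfrak p\ne\fm$ be a prime of~$\OO$. The module of differentials of $\OO_{\mathfrak p}$ over $\C$ is free of rank~$n$, so it has a basis $(dz_i)_{i\in\sigma}$ for some~$\sigma$. Then all $\partial_i^\sigma z_j$ lie in $\OO_{\mathfrak p}$. Clearing their denominators and multiplying by an element of $\fm\setminus\mathfrak p$ shows that $J_\sigma\not\subseteq\mathfrak p$. Therefore $\sum_\sigma J_\sigma\supseteq\fm^l$ for some $l\ge1$.

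Choose $\gamma$ that works in Lemma~\ref{lem:partial} for every $\sigma$, and put $\beta:=\gamma/2$ and $N_0:=l/\beta$. Let $\varphi$ satisfy $a\ge N_0v(\fm)$. There are $\sigma$ and $h\in J_\sigma$ with $v(h)\le l\,v(\fm)\le\beta a$. Take $i$ and $g$ from Lemma~\ref{lem:partial} for this~$\sigma$. The derivation $D:=h\,\partial_i^\sigma$ extends to an element of $\Theta$, and
\[
v(Dg)\le v(g)-\mu,\qquad\text{where }\mu:=\lceil\beta a\rceil.
\]
So $fD$ is weight-lowering for every $f\in R\setminus\fa_\mu$, and $\ell(\Theta/\Theta_v)\ge\ell(R/\fa_\mu)$.

Since $\fa_\mu^j\subseteq\fa_{\mu j}$ for all~$j$, we have $e(\fa_\mu)\ge\mu^n\vol(v)\ge\beta^n\Delta(\varphi)$. Lech's inequality $e(\fa_\mu)\le n!\,e(R)\,\ell(R/\fa_\mu)$, see \cite{Lec60}, gives the first bound. For the second, take $x\in\fm$ with $v(x)=v(\fm)$. The powers $x^j$ with $0\le j<\mu/v(\fm)$ are linearly independent modulo~$\fa_\mu$.
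\end{proof}

The upper bound holds at every terminal point. Part (a) below is the subadditivity argument of Ein, Lazarsfeld and Smith \cite{ELS03}, applied after a finite projection.

\begin{proposition}\label{prop:upper}
\leavevmode
\begin{enumerate}
\item For every $N$ there is a constant $C_N$ such that $\ell(R/\fa_j)\le C_N\Delta(\varphi)$ for all $\varphi\in\DD$ and all positive integers $j\le Na$.
\item There is a constant $C$ such that $\ell(\Theta/\Theta_v)\le C\Delta(\varphi)$ for all $\varphi\in\DD$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a system of parameters $x_1,\dots,x_n$ of $\OO$. Put $\omega:=dx_1\wedge\dots\wedge dx_n$ and $A':=A_\omega(v)$. Near $P$, the divisor $T$ of $\omega$ is effective and $\Q$-Cartier, and $A'=a+1+v(T)$. If $\tau>0$ is such that $(X,\tau T)$ is log canonical at~$P$, then $v(T)\le(a+1)/\tau$. As $a$ is bounded away from zero, $A'\le N_1a$ for a constant~$N_1$.

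(a) The restriction $v'$ of $v$ to $\C(x_1,\dots,x_n)$ is a valuation over $0\in\C^n$ with log discrepancy~$A'$. Let $\fb_j\subseteq\C[x_1,\dots,x_n]$ be its valuation ideals. Since $\C[x_1,\dots,x_n]/\fb_j$ injects into $R/\fa_j$, we have $\vol(v')\le\vol(v)$. The asymptotic multiplier ideals $\mathcal J_t$ of the sequence $\fb_\bullet$ satisfy $\fb_t\subseteq\mathcal J_t\subseteq\fb_{t-A'}$ and $\mathcal J_{mt}\subseteq\mathcal J_t^m$, see \cite{ELS03}. Hence $\fb_{m(j+A')}\subseteq\fb_j^m$ for all~$m$, and
\[
\ell(\C[x_1,\dots,x_n]/\fb_j)\le e(\fb_j)\le(j+A')^n\vol(v')\le(N+N_1)^n\Delta(\varphi).
\]
The length of $R/\fa_j$ is at most that of $R/\fb_jR$. The latter is at most the left-hand side times the number of generators of $R$ as a $\C[[x_1,\dots,x_n]]$-module.

(b) By Lemma~\ref{lem:log}, $v(\partial_if)\ge v(f)-A'$ for all $f\in\OO$. Every derivation of $\OO$ is an $\OO$-linear combination of the~$\partial_i$. By linearity and continuity, $v(Df)\ge v(f)-A'$ for all $D\in\Theta$ and $f\in R$. So $\Theta/\Theta_v$ is annihilated by $\fa_{A'}$. Since $\Theta$ is a finite $R$-module, the claim follows from~(a).
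\end{proof}

\section{From analytic equivalence to algebraic groups}\label{sec:param}

\begin{proposition}\label{prop:bounded}
Let $N$ be a positive integer. The contractions $\varphi\in\DD$ with $a\le Nv(\fm)$ have bounded discrepancy, and there is an integer that is admissible for all of them.
\end{proposition}

\begin{proof}
Take a projective closure of an affine neighbourhood of~$P$ and pass to its canonical modification \cite[Theorem~1.31]{Kol13}. This leaves the neighbourhood unchanged. For this proof we may thus replace $X$ by a projective variety with canonical singularities, and then each $Y$ is projective and canonical. Fix a very ample divisor $H$ on $X$ such that $H-K_X$ is ample.

Let $k=j\,v(\fm)$ be admissible for~$\varphi$. The sheaf $\fm^j\otimes\OO_X(jH)$ is globally generated, and $H^0(X,\OO_X(jH))$ surjects onto $\OO/\fm^j$. Since $\fm^j\subseteq\fa_k$, the sheaf $\fa_k\otimes\OO_X(jH)$ is globally generated too. Therefore $\varphi^*H-v(\fm)E$ is nef, and so is $N\varphi^*H-aE$. The latter is also $\varphi$-ample, so
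\[
M:=(N+1)\varphi^*H-K_Y=(N\varphi^*H-aE)+\varphi^*(H-K_X)
\]
is ample. Choose a general effective $B\sim_\Q M$ such that $(Y,B)$ is $\frac12$-lc. Theorem~\ref{thm:birkar} applies with $L=(N+1)H$ and $H'=(N+2)H$.

Apply Theorem~\ref{thm:birkar}(b) to the pullback of a member of $|H|$ through~$P$. It contains $E$ with multiplicity at least $v(\fm)$, so $v(\fm)<1/t$ and $a<N/t$. In particular, $a$ takes finitely many values.

By Theorem~\ref{thm:birkar}(a), the klt varieties $Y$ form a bounded family. So the Cartier indices of their canonical divisors are bounded \cite[Lemma~2.24]{Bir19}. Choose $I$, independent of $\varphi$, such that $IK_X$ and $IK_Y$ are Cartier. The Cartier divisor $M':=I(M+(N+1)\varphi^*H)$ is ample, and so is
\[
M'-K_Y=(I+1)M+(I-1)(N+1)\varphi^*H.
\]
By effective base point freeness \cite[Theorem~1.1]{Kol93}, $|mM'|$ is free for some $m$ depending only on~$n$. As $M'+IaE$ is the pullback of a Cartier divisor, $mIa$ is admissible for~$\varphi$. A common multiple of the finitely many numbers $mIa$ is admissible for all~$\varphi$.
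\end{proof}

Since $v(\fm)\ge1$, Proposition~\ref{prop:bounded} applies to~$\DD_N$. Fix $k\ge2$ admissible for all of $\DD_N$. Let $\mathcal H$ be the projective scheme of ideals $I$ with $\fm^k\subseteq I\subseteq\fm$, which is closed in a finite union of Grassmannians of $\fm/\fm^k$. By Lemma~\ref{lem:discr}, the map $\varphi\mapsto\fa_k$ identifies $\DD_N$ with a set of closed points of~$\mathcal H$.

\begin{proposition}\label{prop:constructible}
The subset $\DD_N\subseteq\mathcal H$ is constructible.
\end{proposition}

\begin{proof}
Let $Y_I\to X$ be the normalised blowup of $I\in\mathcal H$. Then $I\in\DD_N$ if and only if
\begin{enumerate}[label=(\roman*)]
\item $I\OO_{Y_I}=\OO_{Y_I}(-kE)$ for a prime divisor $E$ of discrepancy $a\le N$,
\item $I$ is integrally closed, and
\item every exceptional prime divisor $F$ of some (equivalently, any) resolution of $Y_I$ satisfies $A_X(\ord_F)-a\ord_F(I)/k>1$.
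\end{enumerate}
Indeed, (i) implies that $-K_{Y_I}$ is $\Q$-Cartier and ample over~$X$. Given (i), condition (ii) says that $I=\fa_k$, and (iii) says that $Y_I$ is terminal.

By Noetherian induction, it suffices to show that every smooth irreducible locally closed $S\subseteq\mathcal H$ has a dense open subset that is contained in $\DD_N$ or disjoint from it. Let $\pi\colon\mathcal Y\to X\times S$ be the normalised blowup of the universal ideal~$\mathcal I$, and let $\mathcal W\to\mathcal Y$ be a log resolution of $\mathcal Y$ and $\mathcal I\OO_{\mathcal Y}$. By generic flatness and generic smoothness, we may shrink $S$ so that the following hold for all $s\in S$.

The fibre $\mathcal Y_s$ is the normalised blowup of $\mathcal I_s$, and $\mathcal W_s$ is a resolution of it. Each prime divisor $\mathcal F\subseteq\mathcal W$ that is exceptional over $X\times S$ is smooth over $S$, and the number of components of $\mathcal F_s$ is constant. These components are the exceptional divisors of $\mathcal W_s\to X$. They have the same discrepancy and the same order along the ideal as $\mathcal F$, and they are exceptional over $\mathcal Y_s$ exactly when $\mathcal F$ is exceptional over~$\mathcal Y$. So the validity of (i) and (iii) does not depend on~$s$.

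After shrinking again, the formation of $\pi_*(\mathcal I\OO_{\mathcal Y})$ commutes with base change, and its quotient by $\mathcal I$ is finite and flat over~$S$. Then the validity of (ii) does not depend on $s$ either.
\end{proof}

Let $G$ be the image of $\Aut(R)$ in $\Aut(R/\fm^k)$. It is well known that $G$ is an algebraic group, see \cite{Mul86}. We recall the argument, since we also need the Lie algebra.

\begin{proposition}\label{prop:orbits}
The group $G$ is a linear algebraic group. Its action on $\mathcal H$ preserves $\DD_N$, and the orbit of $\varphi$ is the class $[\varphi]$. The dimension of this orbit is
\[
\dim[\varphi]=\ell(\Theta/\Theta_v),
\]
which is independent of $N$ and~$k$.
\end{proposition}

\begin{proof}
As $j$ grows, the images of $\Aut(R/\fm^j)$ in $\Aut(R/\fm^l)$ form a descending chain of closed subgroups, which stabilises at a closed subgroup~$G_l$. The maps $G_{l+1}\to G_l$ are surjective with inverse limit $\Aut(R)$, so $G=G_k$. The induced maps of Lie algebras are surjective as well, so each element of the Lie algebra of $G$ lifts to~$\Theta$. Conversely, $D\in\Theta$ gives compatible automorphisms $\exp(tD)$ of all $R/\fm^l$. Thus the Lie algebra of $G$ is the image of~$\Theta$.

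By Artin approximation \cite{Art68}, each element of $G$ is induced by an endomorphism of the analytic germ $(X,P)$. This endomorphism is invertible modulo $\fm^2$, so it is an automorphism. An automorphism of the germ lifts to the normalised blowups of any two ideals that it carries to one another. Conditions (i)--(iii) above are local in the analytic topology, so $G$ preserves $\DD_N$, and elements of one orbit are equivalent. Conversely, a local analytic equivalence identifies the exceptional divisors, hence also their discrepancies and their ideals~$\fa_k$.

The dimension of the orbit is the codimension of $\{D\mid D\fa_k\subseteq\fa_k\}$ in~$\Theta$. This subspace contains~$\Theta_v$. Conversely, if $D$ preserves $\fa_k$, then so does $\exp(tD)$. By Lemma~\ref{lem:discr}, $\fa_j$ is the set of $f$ such that $f^k$ is integral over $\fa_k^j$. So $\exp(tD)$ preserves every $\fa_j$, and differentiating in $t$ gives $D\in\Theta_v$.
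\end{proof}

\section{Examples in higher dimension}

We begin with the last row of Table~\ref{tab:counts}. We use a weighted cone whose weights are very large compared with the log discrepancy of its weighted blowup. This is the behaviour of exceptional singularities, of which terminal examples were first given in \cite{Kud01}. The multiplicity estimate by projection is in the spirit of \cite{JK01}, and taking a product is suggested by \cite{Puk05}.

\begin{construction}\label{con:Z}
Let $L$ be the product of the twelve primes $b\le37$. For each of them, let $r_b$ be the integer with
\[
2b\le r_b<3b\qquad\text{and}\qquad r_bL/b\equiv2\pmod b.
\]
Then $\sum_br_bL/b=sL+2$ for an integer $s$ with $0<s<36$. Take variables $x_j$ labelled by primes $b_j$, where each prime $b\le37$ is used $r_b$ times. Give $x_j$ the weight $w_j:=L/b_j$, and define
\[
Z:=\Bigl\{\sum_jx_j^{sb_j}=0\Bigr\}.
\]
This is a normal quasihomogeneous hypersurface of degree $sL=\sum_jw_j-2$ with an isolated singularity. The weights have no common factor. The exponents are at most $d:=36\cdot37$, the weights are at least $W:=L/37$, and
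\begin{equation}\label{eq:W}
W>2\cdot10^{11}>16d^3.
\end{equation}

Let $X:=Z\times Z$, with coordinates $x_j$ and $y_j$, and let $P$ be the origin. The coordinate ring of $X$ is a bigraded domain. For $p,q\in\Q_{>0}$, define the valuation
\[
u_{p,q}(f):=\min\{pi+qj\mid f\text{ has a non-zero component of bidegree }(i,j)\}.
\]
For coprime integers $p$ and $q$, let $\varphi_{p,q}$ be the weighted blowup of $X$ in which $x_j$ has weight $pw_j$ and $y_j$ has weight $qw_j$. Its source is normal, and its exceptional locus is a $\Q$-Cartier anti-ample prime divisor with valuation $u_{p,q}$.
\end{construction}

The next lemma traps an arbitrary valuation between two valuations of this form. Its proof does not assume that $X$ is terminal.

\begin{lemma}\label{lem:trap}
In Construction~\ref{con:Z}, we have $A_X(u_{p,q})=2p+2q$. Let $v=\ord_F$ for any prime divisor $F$ over $X$ with centre $P$, and put
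\[
p:=\min_j\frac{v(x_j)}{w_j},\qquad q:=\min_j\frac{v(y_j)}{w_j},\qquad\lambda:=A_X(v)-2p-2q,\qquad\eta:=\frac{d\lambda}{W}.
\]
\begin{enumerate}
\item We have $v\ge u_{p,q}$ and $\lambda\ge0$. If $\lambda<2$, then $p$, $q$ and $\lambda$ are integers.
\item We have $v\le d^2(\max\{p,q\}+\lambda/W)\,u_{1,1}$.
\item We have $v\le(1+\eta/p)\,u_{p,\,q+\eta}$. In particular, if $\lambda=0$, then $v=u_{p,q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u:=u_{p,q}$. Choose coordinates $x_*$ and $y_*$ attaining the two minima, and let $e_1,e_2\le d$ be their exponents in the equations. The set $\mathcal T$ of the remaining coordinates is a transcendence basis. Let $\Gamma_1$ and $\Gamma_2$ be the cyclic groups of orders $e_1$ and $e_2$ that multiply $x_*$ and $y_*$ by roots of unity. The ring of invariants of $\Gamma_1\times\Gamma_2$ is $\C[\mathcal T]$.

The canonical sheaf of $X$ is generated by $x_*^{1-e_1}y_*^{1-e_2}\bigwedge_{z\in\mathcal T}dz$. With $\omega:=\bigwedge_{z\in\mathcal T}d\log z$, the equality $\sum_jw_j=sL+2$ gives
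\begin{equation}\label{eq:lambda}
\lambda=A_\omega(v)+\sum_{z\in\mathcal T}\bigl(v(z)-u(z)\bigr).
\end{equation}
All the terms on the right are non-negative. If $v=u$, then $v$ restricts to a monomial valuation of $\C(\mathcal T)$ and all the terms vanish. This proves $A_X(u_{p,q})=2p+2q$. In general, \eqref{eq:lambda} and Lemma~\ref{lem:log} give $v(\partial_zf)\ge v(f)-u(z)-\lambda$ for $z\in\mathcal T$. Hence for every monomial $z^\alpha$ in $\mathcal T$ of degree $|\alpha|$,
\begin{equation}\label{eq:diff}
v(f)\le v(\partial^\alpha f)+u(z^\alpha)+\lambda|\alpha|.
\end{equation}

(a) The inequality $v\ge u$ holds on monomials, hence on all regular functions, and $\lambda\ge0$ by~\eqref{eq:lambda}. Since $v(x_*)$ is an integer, so is $pL$. Suppose that $p$ is not an integer. Then some prime $b\le37$ does not divide $pL$. Each of the $r_b\ge2b$ variables $x_j$ with $b_j=b$ then has $v(x_j)-u(x_j)\ge1/b$, and in particular lies in~$\mathcal T$. So $\lambda\ge2$ by~\eqref{eq:lambda}. The same applies to~$q$. Finally, $A_X(v)$ is an integer because $X$ is Gorenstein.

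(b) Let $f\ne0$ be a regular function and let $\Phi\in\C[\mathcal T]$ be the product of its translates under $\Gamma_1\times\Gamma_2$. Some monomial $z^\alpha$ of $\Phi$ has $u_{1,1}(z^\alpha)=u_{1,1}(\Phi)\le d^2u_{1,1}(f)$. The polynomial $\partial^\alpha\Phi$ does not vanish at~$P$, and $|\alpha|\le u_{1,1}(z^\alpha)/W$. By~\eqref{eq:diff},
\[
v(f)\le v(\Phi)\le(\max\{p,q\}+\lambda/W)\,u_{1,1}(z^\alpha).
\]

(c) Let $B_1$ and $B_2$ be the coordinate rings of the two factors. For a quasihomogeneous basis $(g_i)$ of $B_1$ and elements $h_i\in B_2$, put
\[
\tilde u\Bigl(\sum_ig_ih_i\Bigr):=\min_i\bigl(u(g_i)+v(h_i)\bigr).
\]
This does not depend on the basis. It is a valuation, because its graded ring $B_1\otimes_\C\operatorname{gr}_vB_2$ is a domain. It is $\Gamma_1$-invariant, and $\tilde u\le v$.

Let $f\ne0$ be a regular function, and let $\Phi=\sum_\alpha h_\alpha x^\alpha$ be the product of its translates under~$\Gamma_1$. Here $h_\alpha\in B_2$, and the monomials $x^\alpha$ do not involve~$x_*$. We have
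\[
\tilde u(\Phi)\le d\,\tilde u(f)\qquad\text{and}\qquad v(f)-\tilde u(f)\le v(\Phi)-\tilde u(\Phi).
\]
Among the exponents with $v(h_\alpha)+u(x^\alpha)=\tilde u(\Phi)$, choose $\alpha$ with $|\alpha|$ maximal. All the terms of $\partial^\alpha\Phi$ other than $\alpha!\,h_\alpha$ have value greater than $v(h_\alpha)$, so $v(\partial^\alpha\Phi)=v(h_\alpha)$. By~\eqref{eq:diff},
\[
v(\Phi)-\tilde u(\Phi)\le\lambda|\alpha|\le\frac{\lambda\,u(x^\alpha)}{pW}\le\frac{\lambda\,\tilde u(\Phi)}{pW}\le\frac\eta p\,\tilde u(f).
\]
Thus $v\le(1+\eta/p)\,\tilde u$.

Now run the same argument for $h\in B_2$, using the group $\Gamma_2$, the valuation $u$, and monomials $y^\alpha$ with coefficients in~$\C$. It gives $v(h)\le(1+\eta/q)\,u(h)$. Therefore $\tilde u\le u_{p,\,q+\eta}$.
\end{proof}

\begin{theorem}\label{thm:countable}
The variety $X=Z\times Z$ is terminal. Its divisorial contractions with centre the origin are exactly the weighted blowups $\varphi_{k,1}$ and $\varphi_{1,k}$ for $k\ge1$. They have discrepancy $2k+1$.
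\end{theorem}

\begin{proof}
By Lemma~\ref{lem:trap}(a), every prime divisor over $X$ with centre $P$ has log discrepancy at least~$2$. The proof of that part, with only one factor, shows that $Z$ is terminal. Away from $P$, the variety $X$ is locally a product of $Z$ and a smooth variety. So $X$ is terminal.

First, we show that the source $Y$ of $\varphi_{k,1}$ is terminal. The discrepancy of $\varphi_{k,1}$ is $2k+1$. Let $F$ be a prime divisor with centre $P$ and with invariants $p,q,\lambda$ as in Lemma~\ref{lem:trap}, and put $\mu:=\min\{p/k,q\}$. For sufficiently divisible $m$, the ideal $\fa_m$ of $\varphi_{k,1}$ contains all $x_j^{m/(kw_j)}$ and $y_j^{m/w_j}$, so $\ord_F(\fa_m)\le m\mu$. Hence
\[
A_Y(\ord_F)\ge\lambda+2p+2q-(2k+1)\mu=\lambda+q+(q-\mu)+2(p-k\mu).
\]
This is greater than $1$ if $\lambda\ge1$. Otherwise $\lambda=0$ and $\ord_F=u_{p,q}$ with integers $p$ and~$q$. Then it is greater than $1$ unless $(p,q)=(k,1)$, that is, unless $F$ is the exceptional divisor. So $\varphi_{k,1}$ is a divisorial contraction, and by symmetry so is $\varphi_{1,k}$.

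Next, let $\varphi\colon Y\to X$ be any divisorial contraction with centre~$P$. Let $p,q,\lambda,\eta$ be the invariants of $v=\ord_E$, so that $a=2p+2q+\lambda-1\ge1$. We may assume $p\ge q$. We show that $\lambda=0$. Suppose not, so that $\lambda\ge1$.

Lemmas~\ref{lem:discr} and~\ref{lem:trap}(b) give $4d^2(p+\lambda/W)>a\ge\lambda/2$. By~\eqref{eq:W}, it follows that $\lambda<16d^2p$ and $\eta<p$. Put $(p',q'):=(1+\eta/p)(p,q+\eta)$. Then $p'+q'\le p+q+4\eta$, and $u_{p',q'}\ge v$ by Lemma~\ref{lem:trap}(c). With $\delta:=8d/W<1/10$, Lemma~\ref{lem:discr} gives
\[
0<2(p'+q')-a\le1-(1-\delta)\lambda.
\]
So $\lambda<2$. By Lemma~\ref{lem:trap}(a), $\lambda=1$ and $p$ and $q$ are integers. Therefore
\[
p',q'\ge1\qquad\text{and}\qquad2(p'+q')-a\le\delta.
\]
The rest of this step is symmetric in $p'$ and $q'$, so assume $p'\ge q'$. By Dirichlet's approximation theorem, there are positive integers $i$ and $j\le3$ with $|jp'/q'-i|\le1/4$. Put $\mu:=\min\{i/p',j/q'\}\le3$. One coordinate of $(i,j)-\mu(p',q')$ is zero, and the other lies in $[0,1/4]$. As $u_{i,j}\ge\mu u_{p',q'}\ge\mu v$, Lemma~\ref{lem:discr} gives
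\[
A_Y(u_{i,j})\le2(i+j)-a\mu\le\tfrac12+3\delta<1.
\]
But $u_{i,j}$ is a positive integer multiple of the valuation of a prime divisor. This contradicts the terminality of~$Y$.

Finally, we now know that $v=u_{p,q}$ for coprime integers $p\ge q$, and it remains to show that $q=1$. Suppose $q\ge2$. Choose integers $0<i<p$ and $0<j<q$ with $pj-qi=1$. Then $u_{i,j}\ge\frac ip\,v$ and $u_{p-i,q-j}\ge\frac{q-j}q\,v$, so Lemma~\ref{lem:discr} gives
\[
A_Y(u_{i,j})\le\frac{i+2}p\qquad\text{and}\qquad A_Y(u_{p-i,q-j})\le\frac{q-j+2}q.
\]
Both valuations belong to prime divisors that are exceptional over~$Y$, so both bounds exceed~$1$. Thus $i=p-1$ and $j=1$. Then $pj-qi=1$ becomes $(p-1)(q-1)=0$, a contradiction.
\end{proof}

We turn to isolated singularities with infinitely many equivalence classes.

\begin{example}\label{exa:fourfold}
Let $g(z_1,z_2,z_3)$ define a smooth plane cubic, let $X:=\{xy+g=0\}\subseteq\C^5$ and let $P$ be the origin. We construct continuum many pairwise inequivalent divisorial contractions of discrepancy~$3$.

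Given a line transverse to the cubic, choose linear coordinates in which the line is $z_3=0$. Let $Y\to X$ be the weighted blowup with weights $(1,2,1,1,2)$ for $(x,y,z_1,z_2,z_3)$. Thus $Y$ is the quotient of
\[
\{xy+g(z_1,z_2,tz_3)=0\}\setminus\{x=y=z_1=z_2=z_3=0\}
\]
by $\C^*$, where $t$ has weight~$-1$. The exceptional divisor $\{t=0\}$ is reduced and irreducible, with discrepancy $7-1-3=3$.

By transversality, $Y$ is smooth outside the curve $t=x=z_1=z_2=0$. The chart $y\ne0$ is the terminal quotient $\frac12(1,1,1,0)$. The remaining point $Q$ of the curve is the origin of the chart $z_3\ne0$. This chart is the quotient of $\{xy+g(z_1,z_2,t)=0\}$ by the involution that changes the signs of $x,z_1,z_2,t$, which is free in codimension one. The canonical sheaf of the cover is generated by $d\log x\wedge dz_1\wedge dz_2\wedge dt$, and the functions $z_1^2$, $z_2^2$, $t^2$ descend to $Y$ and vanish at~$Q$. By Lemma~\ref{lem:log}, every prime divisor with centre $Q$ has log discrepancy at least~$3/2$. So $Y$ is terminal, and hence so is~$X$.

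An automorphism of the germ $(X,P)$ extends to $(\C^5,0)$ and preserves $xy+g$ up to a unit. Comparing quadratic terms, it preserves the span of $x$ and $y$ in $\fm/\fm^2$. Comparing cubic terms modulo $(x,y)$, its action on $\fm/(\fm^2+(x,y))$ preserves $g$ up to a scalar. The image of $\fa_2$ in this space is spanned by $z_3$, so it recovers the line. A smooth plane cubic has finitely many projective automorphisms. Therefore each equivalence class contains only finitely many of these contractions.
\end{example}

There can also be infinitely many classes because the discrepancy is unbounded. The following applies to every isolated compound Du Val point of dimension at least four, since a general hyperplane section is an isolated compound Du Val point of dimension at least three.

\begin{proposition}\label{prop:cdv}
Let $n\ge4$ and let $P\in X$ be an isolated hypersurface singularity. If some hyperplane section $H=\{z=0\}$ through $P$ is terminal, then the discrepancy is unbounded on~$\DD$.
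\end{proposition}

\begin{proof}
Write $a(F)$ for the discrepancy over $X$ of a prime divisor~$F$. Take a log resolution of $(X,H,\fm)$, with strict transform $\tilde H$. Among its prime divisors with centre $P$ that meet $\tilde H$, let $F_0$ minimise $(a(F)-\ord_Fz)/\ord_F\fm$, and let $s$ be the minimum. By adjunction, $s>0$ and $(H,\fm^s)$ has minimal log discrepancy $1$ at~$P$. By inversion of adjunction for local complete intersections \cite[Theorem~1.1]{EM04}, so does $(X,H,\fm^s)$. That is,
\[
a(F)\ge\ord_Fz+s\ord_F\fm
\]
for all $F$ with centre~$P$, with equality for~$F_0$. Obtain $F_{j+1}$ by blowing up a component of the intersection of $F_j$ with the strict transform of~$H$. Each step raises $a(F)$ and $\ord_Fz$ by one and leaves $\ord_F\fm$ unchanged. So for every large integer $N$, some $F_j$ attains equality and has $\ord_{F_j}z=N\ord_{F_j}\fm$.

Put $\fb:=(z)+\fm^N$. For every $F$ with centre~$P$,
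\[
(1+s/N)\ord_F\fb\le\ord_Fz+s\ord_F\fm\le a(F).
\]
Both are equalities for~$F_j$. Whenever both are equalities, $\ord_Fz=N\ord_F\fm$ and so $a(F)>N$. Let $B$ be $1+s/N$ times the average of many general divisors defined by elements of~$\fb$. Near $P$, the pair $(X,B)$ is klt and canonical. It has crepant exceptional divisors, and all of them have centre $P$ and $a(F)>N$.

We extract one of them as in \cite{Cor95}. An isolated hypersurface singularity of dimension at least four is factorial by Grothendieck's theorem, so we may assume that $X$ is $\Q$-factorial. By \cite[Corollary~1.4.3]{BCHM10}, there is a $\Q$-factorial model extracting exactly the crepant divisors, and it is terminal. Run the minimal model program with scaling for its canonical divisor over~$X$. As $X$ is terminal and $\Q$-factorial, the program ends with~$X$. Its last step is a divisorial contraction with centre $P$ and discrepancy greater than~$N$.
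\end{proof}

\section{Counting divisorial contractions}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
By Proposition~\ref{prop:orbits}, $\dim[\varphi]=\ell(\Theta/\Theta_v)$. The upper bound is Proposition~\ref{prop:upper}(b). Let $N_0$ and $\beta$ be as in Proposition~\ref{prop:lower}. By Proposition~\ref{prop:bounded}, the contractions with $a<N_0v(\fm)$ have discrepancy at most some~$a_0$. So Proposition~\ref{prop:lower} applies whenever $a>a_0$, and it gives the lower bound.

If $\dim[\varphi]\le N$, then the second inequality of Proposition~\ref{prop:lower} gives $a/v(\fm)\le\max\{N_0,N/\beta\}$. So $a$ is bounded by Proposition~\ref{prop:bounded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be any terminal point. By Proposition~\ref{prop:constructible}, each $\DD_N$ is finite or has the cardinality of the continuum. The same holds for its set of $G$-orbits. Indeed, $\DD_N$ is a finite union of irreducible locally closed subsets stable under the identity component of~$G$. If such a subset has a dense orbit, we remove that orbit and use induction on the dimension. Otherwise it has a non-constant invariant rational function by Rosenlicht's theorem, and hence continuum many orbits.

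It follows that $\DD=\bigcup_N\DD_N$ and its set of equivalence classes are each finite, countably infinite or of the cardinality of the continuum. If $\DD$ is countably infinite, then every $\DD_N$ is finite. In that case the discrepancy is unbounded, so there are infinitely many classes. This leaves only the five rows of Table~\ref{tab:counts}. They all occur, by \cite[Theorem~6.5]{Pae24}, Example~\ref{exa:fourfold} and Theorem~\ref{thm:countable}.

Now let $P$ be an isolated singularity, and suppose that $\DD$ is at most countable. Then every class has dimension zero. By Theorem~\ref{thm:dim}, $\DD=\DD_N$ for some~$N$. Being constructible and at most countable, $\DD$ is finite.
\end{proof}

Example~\ref{exa:fourfold} shows that contractions can also move across equivalence classes. We end by bounding the dimension of all families. For this, and nowhere else, we use a theorem from a recent preprint \cite[Theorem~1.1]{OAI26}. In our setting it says that there is an integer $N$, depending only on $n$, with the following property:
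\begin{itemize}
\item[$(*)$] for every $\varphi\in\DD$ there is an effective $\Q$-divisor $B$ on $Y$ such that, over a neighbourhood of $P$, the pair $(Y,B)$ is klt and $N(K_Y+B)\sim0$.
\end{itemize}

\begin{proposition}
Let $P\in X$ be any terminal point, and assume $(*)$. There is a constant $C'$ such that, for all $M$ and $\Delta_0$, every subvariety $S\subseteq\DD_M$ on which $\Delta\le\Delta_0$ has dimension at most $C'\Delta_0$.
\end{proposition}

\begin{proof}
Replacing $N$ by a multiple, assume that $N\ge2$ and that $NK_X$ is Cartier at~$P$. Shrinking $S$ as in the proof of Proposition~\ref{prop:constructible}, we may assume that $a$ is constant and that the ideals $\fa_{Na}$ form a flat family.

For $\varphi\in S$ and $B$ as in $(*)$, we have $K_Y+B=\varphi^*(K_X+\varphi_*B)$ near~$E$. So near $P$, the divisor $N\varphi_*B$ is defined by some $f\in\fa_{Na}$, and $(X,\frac1N\operatorname{div}f)$ is klt. Let $V\subseteq\OO$ be a finite-dimensional subspace that surjects onto $\OO/\fm^{Na+1}$. Then $V\cap\fa_{Na}$ generates~$\fa_{Na}$. By Bertini's theorem, $(X,\frac1N\operatorname{div}f_0)$ is klt near $P$ for a general $f_0\in V\cap\fa_{Na}$.

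The pairs $(\varphi,f)$ with $\varphi\in S$ and $f\in V\cap\fa_{Na}$ form a vector bundle over $S$, whose total space has dimension $\dim S+\dim V-\ell(R/\fa_{Na})$. The fibre over $f_0$ of its projection to $V$ is non-empty. It is finite, because a klt pair has only finitely many exceptional divisors of non-positive discrepancy \cite[Proposition~2.36]{KM98}. Therefore $\dim S\le\ell(R/\fa_{Na})$, and we conclude by Proposition~\ref{prop:upper}(a).
\end{proof}

\end{document}
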